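\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\AKh}{\operatorname{AKh}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Conway spheres and the categorified wrapping conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, as the four-ended tangle in a fixed ball varies, a given annular degree of annular Khovanov homology vanishes never, always, or precisely for the tangles which split along one slope. This proves the categorified wrapping conjecture for every link obtained from an alternating annular diagram by replacing any set of crossings with arbitrary non-split tangles. We also show that the wrapping number is invariant under Conway mutation. The conjecture remains open in general.
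\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{HP} Hoste and Przytycki conjectured that the annular degree of the Kauffman bracket of a link in the solid torus equals its wrapping number. Ren \cite{Re} has recently found a counterexample. There remains a weaker conjecture, due to Grigsby and recorded in \cite{M}, which says that the wrapping number is the top annular degree of annular Khovanov homology. In this paper we determine how both sides of this categorified conjecture depend on the contents of a Conway sphere. We do not prove the conjecture for all links.

Our approach is to regard one annular degree as a functor of the tangle inside the sphere (Sections \ref{sec:background} and \ref{sec:functors}). If this functor kills some tangle then it kills a rational tangle. Unless it is zero, it then kills only the tangles which split along the same slope as this rational one (Theorem \ref{thm:vanishing}). Inserting a non-split tangle therefore never destroys an annular degree.

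It follows that the class of links satisfying the conjecture is closed under inserting arbitrary non-split tangles away from a minimal meridian disc (Corollary \ref{cor:closure}). In Section \ref{sec:K} we apply this to alternating diagrams. The inserted tangles need not be alternating or adequate, and they may have closed components. In Section \ref{sec:discs} we prove the matching statement in topology, namely that all non-split tangles give the same wrapping number. Section \ref{sec:examples} contains two examples.

Several cases of the conjecture were known. Xie and Zhang \cite{XZ} use instanton homology to bound the top annular degree from below by the minimum of $2g(\Sigma)+|\Sigma \cap L|$ over meridional surfaces $\Sigma$. This proves the conjecture when a disc attains the minimum. Martin \cite{M} gives families for which that bound is arbitrarily far from sharp, and shows that certain satellite operations preserve the conjecture. Daniels and Zhang \cite{DZ} prove it for alternating links and some other classes, by finding a nonzero homology class supported on one resolution. Our argument does not exhibit a class, which is why it needs no control over the diagrams of the inserted tangles.

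The main tool is the structure theory of Khovanov complexes of four-ended tangles developed by Kotelskiy, Watson and Zibrowius \cite{KWZ1,KWZ2}. We also use the detection of split tangles from \cite{KLMWZ}.

\section{Background: annular homology, tangles and their complexes}\label{sec:background}

\subsection{Notation}
We work over $\F=\Z/2$. We write $\An$ for the annulus and $V=\An \times [0,1]$ for the solid torus. The wrapping number $\wrap(L)$ of a link $L \subset V$ is the least number of points in which $L$ meets a transverse meridian disc. Only the vanishing of homology groups will matter, so we ignore orientations and overall shifts of the homological and quantum gradings.

A \emph{tangle} is a properly embedded $1$-manifold with four endpoints in a ball. Closed components are allowed. A \emph{slope} is an isotopy class of simple closed curves on the four-punctured boundary sphere which separate the endpoints into two pairs. A tangle \emph{splits along} a slope if that curve bounds a disc in its complement. It is \emph{non-split} if it splits along no slope. We write $Q_s$ for the rational tangle which splits along $s$. In the standard ball the two crossingless tangles are $Q_0$ and $Q_\infty$.

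A \emph{Conway ball} for $L$ is a ball $B$ in the interior of $V$ whose boundary meets $L$ transversely in four points. We write $L(T)$ for the link obtained by replacing $L \cap B$ with the tangle $T$.

\subsection{Annular Khovanov homology}
Annular Khovanov homology \cite{APS,Ro} has a homological, a quantum and an annular grading. We write $\AKh^k(L)$ for its summand in annular degree $k$. It is obtained by applying a functor to Bar-Natan's complex \cite{BN} of a diagram in $\An$ (see \cite{GLW}). Each circle of a resolution contributes a two-dimensional tensor factor. This factor lies in annular degree $0$ if the circle is trivial and in degrees $\pm 1$ if it is essential. Set
$$d(L) := \max\{k : \AKh^k(L) \ne 0\}.$$
Every essential circle meets every arc joining the two components of $\partial \An$, so $d(L) \le \wrap(L)$. We say that $L$ \emph{satisfies the conjecture} if $d(L)=\wrap(L)$. By universal coefficients this implies the same equality over $\Z$.

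\subsection{Complexes of tangles}\label{sec:complexes}
Distinguish one endpoint and identify the ball with the standard one. By \cite{KWZ1}, Bar-Natan's complex of a tangle $T$ is homotopy equivalent to a bounded complex $C(T)$ whose terms are direct sums of shifts of $Q_0$ and $Q_\infty$. We refer to these summands as \emph{generators}. The morphisms between $Q_0$ and $Q_\infty$ have the following properties.
\begin{itemize}
\item The morphisms of quantum degree $0$ are spanned by the two identities. All other homogeneous morphisms have negative degree.
\item There is a central endomorphism $H$ of degree $-2$. The $\F[H]$-module $\Hom(Q_s,Q_t)$, for $s,t \in \{0,\infty\}$, is free of rank $2$ if $s=t$ and of rank $1$ otherwise.
\end{itemize}
A complex is \emph{minimal} if no component of its differential is an identity. By Gaussian elimination we may take $C(T)$ to be minimal.

\begin{Theorem}[\cite{KWZ1,KWZ2}]\label{thm:geography}
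The cone of $H$ on $C(T)$ is homotopy equivalent to a finite direct sum of nonzero minimal complexes $\gamma$. Each $\gamma$ has a slope and is either \emph{rational} or \emph{special}. These types and slopes do not depend on the identification with the standard ball. Moreover:
\begin{enumerate}
\item if $\gamma$ is rational of slope $0$ then all its generators are shifts of $Q_0$,
\item if $\gamma$ is special of slope $s$ then the complex $\Hom^\bullet(C(Q_s),\gamma)$ is acyclic.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{KWZ1,KWZ2} the summands $\gamma$ appear as the components of an immersed multicurve $\widetilde{\mathrm{Kh}}(T)$. Theorem \ref{thm:geography} combines their classification in \cite{KWZ2} with their naturality under twisting from \cite{KWZ1}. Property (1) says that a rational curve of slope $0$ meets only one of the two parametrizing arcs. Property (2) says that a special curve is disjoint from the arc of the same slope.
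\end{Remark}

\begin{Theorem}[\cite{KLMWZ}]\label{thm:split}
A tangle $T$ splits along the slope $0$ if and only if all generators of the minimal complex $C(T)$ are shifts of $Q_0$.
\end{Theorem}

\section{The functors $M_k$}\label{sec:functors}

Fix a link $L \subset V$, a Conway ball $B$ and an identification of $B$ with the standard ball. After an isotopy, $B$ is a small standard ball lying over a disc in $\An$ whose interior is not met by the rest of the diagram.

Let $C$ be a complex as in Section \ref{sec:complexes}. We glue $C$ to Bar-Natan's complex of the part of the diagram outside the disc, apply the annular functor and take the summand in annular degree $k$. This gives a finite-dimensional complex $M_k(C)$ with a quantum grading. The functor $M_k$ preserves direct sums, cones and homotopy equivalences, and
$$H^*(M_k(C(T))) \cong \AKh^k(L(T)).$$

Explicitly, $M_k(C)$ is the total complex of a double complex with one copy of $M_k(Q_0)$ or $M_k(Q_\infty)$ for each generator of $C$. By the \emph{internal degree} on such a copy we mean the quantum grading of $M_k(Q_0)$ or $M_k(Q_\infty)$ itself, without the shift of the generator. If $C$ is minimal then the map induced by its differential strictly lowers the internal degree.

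\section{Vanishing of annular degrees}\label{sec:vanishing}

\begin{Theorem}\label{thm:vanishing}
Let $B$ be a Conway ball for $L \subset V$ and let $k \in \Z$. Exactly one of the following holds.
\begin{enumerate}
\item $\AKh^k(L(T)) \ne 0$ for every tangle $T$.
\item $\AKh^k(L(T)) = 0$ for every tangle $T$.
\item There is a slope $s$ such that $\AKh^k(L(T))=0$ if and only if $T$ splits along $s$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:nonsplit}
In particular, if $\AKh^k(L(T)) \ne 0$ for one tangle $T$ then the same is true for every non-split tangle, and for all but at most one rational tangle.
\end{Remark}

The proof uses two lemmas.

\begin{Lemma}\label{lem:rational}
For every tangle $T$, at least one of the summands in Theorem \ref{thm:geography} is rational.
\end{Lemma}
\begin{proof}
Counting generators with signs and quantum shifts assigns to a complex $C$ a class $[C] \in \Z[q^{\pm 1}]^2$. Let $[C]_1 \in \Z^2$ be its value at $q=1$. For complexes $X$ and $C$, the alternating sum of the $\F[H]$-ranks of the terms of $\Hom^\bullet(X,C)$ is $\langle [X]_1,[C]_1 \rangle$, where
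$$\langle (a,b),(a',b') \rangle = 2aa'+ab'+ba'+2bb'.$$
This form has determinant $3$. If we put $\epsilon(a,b):=a-b \in \Z/3$ then
\begin{equation}\label{eq:mod3}
\langle u,v \rangle \equiv -\epsilon(u)\epsilon(v) \pmod 3.
\end{equation}

For any tangle $T'$, the number $\langle [Q_0]_1,[C(T')]_1 \rangle$ is, up to sign, the reduced Jones polynomial of a closure of $T'$ evaluated at $1$. It therefore equals $\pm 2^{\ell-1}$, where $\ell$ is the number of components of that closure. By (\ref{eq:mod3}) we get
\begin{equation}\label{eq:unit}
\epsilon([C(T')]_1) \ne 0 \ \ \text{ for every tangle } T'.
\end{equation}

The map $H$ is null-homotopic on its own cone, and hence on each summand $\gamma$. Thus the homology of $\Hom^\bullet(X,\gamma)$ is a torsion $\F[H]$-module and $\langle [X]_1,[\gamma]_1 \rangle=0$ for all $X$. Since the form is non-degenerate, $[\gamma]_1=0$. So $[\gamma]$ is divisible by $1-q$. Let $v(\gamma) \in \Z^2$ be the value of the quotient at $q=1$. The class of the cone is $(1-q^2)[C(T)]$ up to a signed power of $q$, so
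\begin{equation}\label{eq:sum}
\sum_\gamma v(\gamma) = \pm 2\,[C(T)]_1.
\end{equation}

Suppose $\gamma$ is special of slope $s$. Then $\Hom^\bullet(C(Q_s),\gamma)$ is acyclic, so the alternating sum of the graded ranks of its terms is zero. This sum is a $\Z[q^{\pm 1}]$-linear function of $[\gamma]$. Dividing by $1-q$ and setting $q=1$ gives
$$\langle [C(Q_s)]_1,v(\gamma) \rangle=0.$$
By (\ref{eq:mod3}) and (\ref{eq:unit}) it follows that $\epsilon(v(\gamma))=0$. If every summand were special then (\ref{eq:sum}) would give $\epsilon([C(T)]_1)=0$, contradicting (\ref{eq:unit}).
\end{proof}

\begin{Lemma}\label{lem:nakayama}
Let $C$ be a minimal complex and let $\{Q,Q'\}=\{Q_0,Q_\infty\}$. Suppose that $Q$ occurs among the generators of $C$ and that $M_k(Q)$ is not acyclic. Suppose also that either $Q'$ does not occur in $C$ or $M_k(Q')$ is acyclic. Then $M_k(C)$ is not acyclic.
\end{Lemma}
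\begin{proof}
Put $W:=H^*(M_k(Q))$. Choose deformation retractions $(\iota,\pi,h)$ of $M_k(Q)$ and $M_k(Q')$ onto their homology which preserve the internal degree. Let $\partial$ be the part of the differential of $M_k(C)$ induced by that of $C$. By the homological perturbation lemma, $M_k(C)$ is homotopy equivalent to
$$\Big( \bigoplus_g W_g, \ \ \sum_{r \ge 0} \pi \partial (h \partial)^r \iota \Big),$$
where $g$ runs over the generators of type $Q$ and $W_g$ is a copy of $W$. The sum over $r$ is finite because $C$ is bounded. Each of its terms contains $\partial$ at least once. So it strictly lowers the internal degree and strictly raises the homological degree of the generator.

Among the generators of type $Q$ take $g$ of lowest homological degree. Since $W$ is nonzero and finite-dimensional, we can take $0 \ne x \in W_g$ of lowest internal degree. Then $x$ is a cycle by the choice of $x$. It is not a boundary since, by the choice of $g$, no component of the differential lands in $W_g$.
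\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
The three cases are mutually exclusive. Suppose that neither (1) nor (2) holds, and choose $T$ with $\AKh^k(L(T))=0$. By Lemma \ref{lem:rational} the cone of $H$ on $C(T)$ has a rational summand $\gamma$. Twisting the three undistinguished endpoints acts transitively on slopes. We may therefore identify $B$ with the standard ball in such a way that $\gamma$ has slope $0$. We define $M_k$ using this identification.

Since $M_k(C(T))$ is acyclic, so is $M_k$ of the cone, and hence so is $M_k(\gamma)$. All generators of $\gamma$ are shifts of $Q_0$. Lemma \ref{lem:nakayama} with $Q=Q_0$ then shows that $M_k(Q_0)$ is acyclic. If $M_k(Q_\infty)$ were acyclic too then every $M_k(C)$ would be acyclic and (2) would hold. So $M_k(Q_\infty)$ is not acyclic.

Now let $T'$ be any tangle. If $Q_\infty$ does not occur in $C(T')$ then $M_k(C(T'))$ has a finite filtration with acyclic quotients, so it is acyclic. If $Q_\infty$ does occur then $M_k(C(T'))$ is not acyclic, by Lemma \ref{lem:nakayama} with $Q=Q_\infty$. By Theorem \ref{thm:split} this is case (3) with $s=0$.
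\end{proof}

\begin{Corollary}\label{cor:closure}
Suppose $L$ satisfies the conjecture and $D$ is a meridian disc meeting $L$ in $w=\wrap(L)$ points. Let $B_1,\dots,B_m$ be disjoint Conway balls which miss $D$, and let $L'$ be obtained from $L$ by placing an arbitrary non-split tangle in each $B_i$. Then
$$d(L')=\wrap(L')=w.$$
\end{Corollary}
\begin{proof}
Replace the tangles one at a time. By Remark \ref{rem:nonsplit} the group $\AKh^w$ stays nonzero at each step, so $d(L') \ge w$. The disc $D$ shows that $\wrap(L') \le w$.
\end{proof}

\section{K-theory and alternating diagrams}\label{sec:K}

For a diagram $\mathcal{D}$ in $\An$, let $w(\mathcal{D})$ be the least number of points in which $\mathcal{D}$ meets a transverse arc that avoids the crossings and joins the two components of $\partial \An$. The next statement contains the alternating case of the conjecture, which is due to Daniels and Zhang \cite{DZ}. We give a proof by Euler characteristics in the form that we need.

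\begin{Proposition}\label{prop:alt}
If $\mathcal{D}$ is an alternating diagram of $L$ and $w=w(\mathcal{D})$ then $\AKh^w(L) \ne 0$.
\end{Proposition}
\begin{proof}
The Kauffman bracket of $\mathcal{D}$ is
$$\sum_\sigma A^{a(\sigma)-b(\sigma)} (-A^2-A^{-2})^{t(\sigma)} z^{e(\sigma)}.$$
Here $\sigma$ runs over the states, $a$ and $b$ count the two kinds of smoothing, and $t$ and $e$ count the trivial and essential circles. We always have $e(\sigma) \le w$. Up to a unit and the usual change of variable, the graded Euler characteristic of $\AKh^w(L)$ is therefore the coefficient of $z^w$. We show that this coefficient is nonzero.

We first find a state with $e(\sigma)=w$. Label each region of $\mathcal{D}$ by the least number of edges crossed by a path to it from the inner boundary of $\An$. The region containing the outer boundary has label $w$. By the checkerboard colouring, the labels of adjacent regions differ by exactly one. Give an edge the label $j$ if it separates regions labelled $j-1$ and $j$. Around a crossing the edge labels read either $j,j,j,j$ or $j,j,j+1,j+1$. So we can smooth every crossing in a way that joins edges with equal labels. For each $1 \le j \le w$ the circles labelled $j$ together separate the two boundary components, and hence one of them is essential.

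The bracket is the product of the brackets of the connected components of $\mathcal{D}$. It therefore suffices to show, for a connected alternating diagram, that the coefficient of $z^e$ is nonzero when $e=\max_\sigma e(\sigma)$. If $e=0$ this coefficient is an ordinary Kauffman bracket, whose value at $A=1$ is a power of $2$ up to sign.

Suppose $e>0$ and put $A=\exp(\pi i/4)$. Then only the states with $t(\sigma)=0$ contribute. There is such a state with $e$ essential circles. Indeed, by connectedness any trivial circle is joined to a different circle at some crossing, and changing that smoothing merges the two without changing $e(\sigma)$.

Since the diagram is connected and alternating, we can shade it so that every $A$-smoothing joins the two shaded corners. The shaded part of a state then has Euler characteristic $\chi_0-a(\sigma)$, where $\chi_0$ is the sum of the Euler characteristics of the shaded regions of the diagram. If $t(\sigma)=0$ this part is a union of annuli, so $a(\sigma)=\chi_0$. All contributing states thus contribute the same nonzero number.
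\end{proof}

\begin{Theorem}\label{thm:alt}
Let $\mathcal{D}$ be an alternating diagram in $\An$. Let $L'$ be obtained by replacing any set of its crossings with arbitrary non-split tangles. Then
$$d(L')=\wrap(L')=w(\mathcal{D}).$$
\end{Theorem}
\begin{proof}
Let $D$ be the vertical disc over an arc realizing $w(\mathcal{D})$. By Proposition \ref{prop:alt} the link of $\mathcal{D}$ satisfies the conjecture and $D$ realizes its wrapping number. Small balls around the crossings miss $D$, so Corollary \ref{cor:closure} applies.
\end{proof}

\begin{Remark}
Every four-valent graph in $\An$ underlies an alternating diagram. So the conjecture holds for any such graph with non-split tangles at all its vertices.
\end{Remark}

\section{Some meridian discs}\label{sec:discs}

For a Conway ball $B$, let $w_B$ be the least number of points in which $L$ meets a meridian disc disjoint from $B$. This depends only on the part of $L$ outside $B$, and $\wrap(L(T)) \le w_B$ for every $T$.

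\begin{Theorem}\label{thm:discs}
If $T$ is non-split then $\wrap(L(T))=w_B$.
\end{Theorem}
\begin{proof}
Write $K=L(T)$ and $S=\partial B$. Choose a meridian disc $D$, in general position, which minimizes $|D \cap K|$ and, subject to that, the number of curves in $D \cap S$. We may assume that $D \cap S$ is not empty. For a curve $c \subset D \cap S$ let $E_c \subset D$ be the disc it bounds.

Suppose $c$ bounds a disc $\Delta \subset S$ whose interior misses $D$. Replacing $E_c$ by $\Delta$ and pushing off $S$ gives a meridian disc with fewer curves. By minimality $|E_c \cap K|<|\Delta \cap K|$. The sphere $E_c \cup \Delta$ meets $K$ in an even number of points, so
\begin{equation}\label{eq:inner}
|E_c \cap K| \le |\Delta \cap K|-2.
\end{equation}
There are at least two such discs $\Delta$, and $S$ has only four punctures. So there are exactly two, each with two punctures. The curves of $D \cap S$ are therefore parallel copies of one slope.

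If $c$ bounds one of these two discs then $E_c$ misses $K$ by (\ref{eq:inner}). Let $E \subseteq E_c$ be an innermost disc of $D$ cut off by $S$. It misses $K$ and its boundary is a slope. As $T$ is non-split, $E$ lies outside $B$.

Let $P$ be the component of $D \setminus \operatorname{int} B$ containing $\partial D$. It is a planar surface disjoint from $E$. Choose a curve of $P \cap S$ which cobounds with $\partial E$ an annulus $R \subset S$ whose interior misses $P$. This annulus has no punctures. Attach $R \cup E$ to $P$ and push it slightly off $B \cup E$. The result is again an embedded planar surface outside $B$ and disjoint from $E$. It has one boundary curve fewer on $S$ and the same intersection with $K$. Repeating this, we obtain a meridian disc which is disjoint from $B$ and meets $K$ in $|P \cap K| \le \wrap(K)$ points.
\end{proof}

\begin{Corollary}
The wrapping number is invariant under Conway mutation in a ball inside $V$.
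\end{Corollary}
\begin{proof}
A mutation preserves every slope. If $T$ is non-split then so is its mutant, and Theorem \ref{thm:discs} applies.

Suppose $T$ splits along $s$. Then $T$ and its mutant are both obtained from $Q_s$ by changing the contents of two balls whose boundaries meet the link twice. For a twice-punctured sphere, (\ref{eq:inner}) cannot hold for two discs $\Delta$. So some disc realizing the wrapping number misses such a ball, and the wrapping number does not depend on its contents.
\end{proof}

\begin{Corollary}
Neither $d(L(T))$ nor $\wrap(L(T))$ depends on the non-split tangle $T$. These links satisfy the conjecture if and only if $d(L(T'))=w_B$ for at least one tangle $T'$, split or not. In that case $d(L(T))=\wrap(L(T))=w_B$ for all tangles $T$, except possibly those which split along one slope.
\end{Corollary}
\begin{proof}
Combine Theorems \ref{thm:vanishing} and \ref{thm:discs} with $d(L(T)) \le \wrap(L(T)) \le w_B$.
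\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Whitehead pattern}
Let $W \subset V$ be the Whitehead pattern, with its alternating two-crossing diagram. Let $B$ surround one crossing. Proposition \ref{prop:alt} gives $\AKh^2(W) \ne 0$. Changing the crossing in $B$ undoes the clasp and gives a knot contained in a ball. So for $k=2$ we are in case (3) of Theorem \ref{thm:vanishing}, and the exceptional slope is that of the opposite crossing. Hence the tangles in Corollary \ref{cor:closure} and Theorem \ref{thm:alt} cannot be allowed to split.

\subsection{Parallel copies of the Whitehead pattern}
Let $W_m$ consist of $m$ parallel copies of $W$ inside a thin tubular neighbourhood $N$ of $W$. Martin's annular version \cite{M} of the link splitting spectral sequence bounds each annular degree of a link from below by that of the tensor product of the homologies of its components. This gives $\AKh^{2m}(W_m) \ne 0$, so $d(W_m)=\wrap(W_m)=2m$.

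Choose any disjoint arcs in $N$ which meet $W_m$ in their endpoints and miss the standard meridian disc of $V$. They may be knotted and linked with $W_m$ in any way. Their neighbourhoods are Conway balls, and we place an arbitrary non-split tangle in each. By Corollary \ref{cor:closure} the resulting link $L'$ has $d(L')=\wrap(L')=2m$.

On the other hand, tubing the meridian disc along $N$ gives a meridional surface of genus one which is disjoint from $L'$. So the bound of \cite{XZ} gives at most $d(L') \ge 2$.

\section{Some remarks and speculation}

\subsection{The exceptional slope}
Suppose that $d(L(T))=w_B$ for non-split $T$ and that case (3) of Theorem \ref{thm:vanishing} occurs for $k=w_B$. The conjecture then predicts that $\wrap(L(Q_s))<w_B$ for the exceptional slope $s$. Our arguments do not produce the required disc, and they say nothing about links without a non-split tangle beyond the count of exceptional rational fillings.

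Together with Theorem \ref{thm:vanishing}, the conjecture also implies a purely topological statement: for any Conway ball, at most one rational tangle gives a wrapping number smaller than $w_B$. A ball with two such rational tangles would yield a counterexample.

\subsection{Other coefficients}
Characteristic two enters only through Theorems \ref{thm:geography} and \ref{thm:split}. In \cite{KWZ3} the multicurves of tangles are studied over arbitrary fields. We expect that those results give Theorem \ref{thm:vanishing} over every field.

\end{document}
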